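\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\done}{\hfill$\square$\bigskip}

\begin{document}

\centerline{\bf RATIONAL POINTS ON QUARTICS VIA SEVERAL LINES}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\bigskip

\tableofcontents

\section{Introduction}

The rational points of a variety over a number field are said to be
\emph{potentially dense} if they become Zariski dense after a finite
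extension of the field. Lang's conjectures predict that this never
happens for a positive-dimensional variety of general type. At the
other end of the classification we have the

\begin{conj}
Rational points are potentially dense on every smooth Fano variety
over a number field.
\end{conj}

This is clear for geometrically unirational varieties. Among the first
varieties for which that remark does not suffice are quartic
threefolds, whose unirationality is unknown in general. The conjecture
was nevertheless established for them, and for quartics of all higher
dimensions, by Harris and Tschinkel \cite{HT}. Our purpose is to give
a short and elementary proof of their result, the

\begin{thm}[Harris--Tschinkel]\label{main}
Let $K$ be a number field, let $n \ge 4$, and let $X \subset \PP^n$ be
a smooth hypersurface of degree $4$ over $K$. Then $X(K')$ is Zariski
dense in $X$ for some finite extension $K'/K$.
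\end{thm}

It will help to recall where the work lies in \cite{HT}. Projection
from a line $L \subset X$ fibers $X$ in plane cubics. Each rational
point $p$ of $L$ yields infinitely many more on a smooth cubic $C$
through it, provided that the class $\CO_C(1)(-3p)$ is not torsion.
Now the points of $L$ are very special points of these cubics, and on
a quartic surface it can really happen that the class is torsion for
all of them. Harris and Tschinkel determine when this may occur by a
case by case study of singular fibers and monodromy. They then examine
the lines on a quartic threefold that meet infinitely many others, in
order to find surface sections on which it does not occur. Finally,
they pass to rational fibers by Merel's theorem or by the
specialization theorem for heights. The method of nontorsion
multisections has since been streamlined, notably by the ramification
criterion of Bogomolov and Tschinkel \cite{BT}, and it remains the
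standard approach (see \cite{Hassett}, and \cite{CT} for a recent
account). It always requires one to verify something about a
particular multisection.

\bigskip

We will avoid that verification by starting from a \emph{general}
point $q$ of $X$, where the class $\CO_C(1)(-3q)$ has no reason to be
torsion. A single fibration then carries us only along a single curve.
But $X$ contains many lines, and we will see that \emph{for suitable
lines $L_1,\dots,L_{n-1}$, the tangent lines at $q$ to the $n-1$
cubics through $q$ span the tangent space to $X$}. This comes down to
the fact that a regular function on a connected projective curve is
constant. It follows that the points we can reach from $q$ by moving
along cubics lie on no proper subvariety.

The argument treats all $X$ and all $n \ge 4$ at once. Its geometric
ingredients are Bertini's theorem and the classical existence of
lines. Its only arithmetic ingredient is the injectivity of reduction
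modulo a good prime on the torsion of an elliptic curve. Singular
fibers, monodromy, heights and Merel's theorem play no part. The
results of \cite{HT} on quartic surfaces, which are the intermediate
step there, are neither used nor reproved here.

\bigskip

Several of the ideas have earlier sources. The residual cubics and the
class $\CO_C(1)(-3q)$ are taken from \cite{HT}. Two elliptic
fibrations on one surface were played against each other by Bogomolov
and Tschinkel \cite{BTEnriques}. The closest precedent for our
argument is the work of Logan, McKinnon and van Luijk \cite{LMvL},
Swinnerton-Dyer \cite{SD} and van Luijk \cite{vL}, which shows that on
a surface with two elliptic fibrations one sufficiently general
rational point forces density; see also Gong \cite{Gong} for varieties
with two Lagrangian fibrations. The device of looking in a $p$-adic
neighborhood for an algebraic point with infinite orbit appears in
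Amerik--Bogomolov--Rovinsky \cite{ABR} and Amerik \cite{Amerik}. What
we add is the tangent space calculation of section~\ref{tangent},
which makes such an argument available on every smooth quartic of
dimension at least three.

\section{Lines and residual cubics}\label{cubics}

In this section and the next we work over an algebraic closure
$\overline K$ of $K$. Let $F$ be the equation of $X$. We use the same
letter for a point of $\PP^n$ and for a vector representing it. The
tangent hyperplane $\TT_qX \subset \PP^n$ at a point $q \in X$ is the
zero locus of the linear form
$$
h_q(x) \; = \; \sum_j \frac{\partial F}{\partial x_j}(q)\, x_j \, .
$$
For a line $L \subset X$, we set
$$
Z_L \; = \; \{ q \in X : L \subset \TT_qX \} \, .
$$
Note that this closed set contains every linear space $M$ with
$L \subset M \subset X$, and in particular $L$ itself.

Let $a$ and $b$ span $L$, and let $q \in X \setminus Z_L$. On the
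plane spanned by $L$ and $q$ we may write
$$
F(sa+tb+uq) \; = \; u \cdot G_{L,q}(s,t,u) \, ,
$$
where $G_{L,q}$ is a cubic form whose coefficients are polynomials in
the coordinates of $q$. By Taylor's formula,
$$
G_{L,q} \; = \; u^2 \, h_q(sa+tb) \; + \;
(\mbox{terms of degree at least $2$ in $s,t$}) \, ,
$$
and the first term is nonzero. So $G_{L,q}=0$ is a plane cubic
$C_{L,q} \subset X$, depending only on $L$ and the plane. It passes
through $q = [0,0,1]$ and is smooth there, and \emph{its tangent line
at $q$ joins $q$ to the point $L \cap \TT_qX$}.

Everything else we need to know about a single line is contained in
the

\begin{lm}\label{bertini}
Let $L \subset X$ be any line. Then

a. $\dim Z_L \le n-3$; and

b. the cubic $C_{L,q}$ is smooth for general $q \in X$.
\end{lm}

\pf The Gauss map $q \mapsto \TT_qX$ is given by cubic forms with no
common zero on $X$, and so is finite. The hyperplanes containing $L$
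form a $\PP^{n-2}$, and by Bertini's theorem a general one is tangent
to $X$ at no point outside $L$. The Gauss map therefore sends
$Z_L \setminus L$ into a proper closed subset of this $\PP^{n-2}$.
Since also $\dim L = 1 \le n-3$, this proves a).

For b), let $\widetilde X$ be the blow-up of $X$ along $L$, a smooth
irreducible variety. Projection from $L$ is a surjective morphism from
$\widetilde X$ to the space of planes containing $L$, and its fiber
through $q$ is $C_{L,q}$. As we are in characteristic zero, the
general fiber is smooth.
\done

\section{A tangent space calculation}\label{tangent}

We first need a supply of lines. Recall the classical fact
(cf.\ \cite{BVdV}) that \emph{the variety $F_1(X) \subset \GG(1,n)$ of
lines on $X$ is nonempty, and each of its components has dimension at
least $2n-7$}. Indeed, if $\CS$ is the tautological subbundle on the
$(2n-2)$-dimensional Grassmannian, then $F_1(X)$ is the zero locus of
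a section of the rank $5$ bundle $\Sym^4\CS^*$. Such a section has a
zero already on $\GG(1,4)$, where $c_5(\Sym^4\CS^*)$ has degree $320$.
From this we deduce the

\begin{lm}\label{curve}
There is a connected projective curve $B \subset F_1(X)$ whose lines
span a linear space $\Lambda \subset \PP^n$ of dimension at least
$n-1$.
\end{lm}

\pf Let $\Phi$ be an irreducible component of $F_1(X)$, and suppose
that all its lines lie in a linear space $M$ of dimension $n-2$. By
Lemma~\ref{bertini}a), $M$ is not contained in $X$, so $X \cap M$ has
dimension $n-3$. Each line of $\Phi$ accounts for a two-dimensional
family of pairs of distinct points of $X \cap M$, and such a pair
determines the line. Thus $\dim \Phi + 2 \le 2(n-3)$, which
contradicts $\dim\Phi \ge 2n-7$.

Hence some finite set of lines of $\Phi$ spans a space of dimension at
least $n-1$. Any two points of an irreducible variety lie on an
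irreducible curve in it (\cite[\S 6]{Mumford}). We join one of these
lines to each of the others by a closed irreducible curve in $\Phi$,
and let $B$ be the union.
\done

We come now to the main point, the

\begin{prop}\label{span}
There are lines $L_1,\dots,L_{n-1} \subset X$ and a dense open subset
$U \subset X \setminus \bigcup Z_{L_i}$ such that for every $q \in U$
the cubics
$$
C_i(q) \; = \; C_{L_i,q} \, , \qquad i = 1,\dots,n-1,
$$
are smooth, and their tangent lines at $q$ span $\TT_qX$.
\end{prop}

\pf Take $B$, with its reduced structure, and $\Lambda$ as in
Lemma~\ref{curve}. By Lemma~\ref{bertini}a), the incidence
correspondence
$$
\{ (L,q) : q \in Z_L \} \; \subset \; B \times X
$$
has dimension at most $n-2$, and so does not dominate $X$. We may
therefore fix a point $q \in X$ such that $\TT_qX$ contains no line of
$B$, and such that $q$ and $\Lambda$ together span $\PP^n$. Each line
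$L \in B$ then meets $\TT_qX$ in a single point $p_L$. We claim that
\emph{$q$ and the points $p_L$ span $\TT_qX$}.

To see this, let $g$ be a linear form vanishing at $q$ and at every
$p_L$. On a line $L \in B$ the form $h_q$ is nonzero, and $g$ vanishes
where it does, so that
$$
g|_L \; = \; \lambda(L) \cdot h_q|_L
$$
for a unique scalar $\lambda(L)$. The function $\lambda$ is regular on
$B$: locally it is $g(a)/h_q(a)$, for a local section $a$ of $\CS$
with $h_q(a) \ne 0$. Since $B$ is connected and projective, $\lambda$
is constant. But then $g - \lambda h_q$ vanishes on $\Lambda$ and at
$q$, and so is zero. Thus $\TT_qX$ is the only hyperplane containing
$q$ and all the $p_L$, which is the claim.

Now choose $L_1,\dots,L_{n-1} \in B$ so that the $n$ points
$$
q, \quad L_1 \cap \TT_qX, \quad \dots, \quad L_{n-1} \cap \TT_qX
$$
are linearly independent. With the lines held fixed, this is an open
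condition on $q \in X \setminus \bigcup Z_{L_i}$. By
section~\ref{cubics}, it says exactly that the tangent lines to the
$C_i(q)$ at $q$ span $\TT_qX$. Finally, Lemma~\ref{bertini}b) lets us
shrink this nonempty open set so that all the $C_i(q)$ are smooth.
\done

We fix these lines and the set $U$ from now on. The proposition will
be used through the

\begin{cor}\label{dense}
Let $A \subset U(\overline K)$ be a nonempty set such that
$A \cap C_i(q)$ is infinite for every $q \in A$ and every $i$. Then
$A$ is Zariski dense in $X$.
\end{cor}

\pf Let $Y$ be the Zariski closure of $A$, with its reduced structure.
The smooth locus of $Y$ is open and nonempty, so it contains a point
$q \in A$. Each of the irreducible curves $C_i(q)$ has infinitely many
points in $Y$, and hence lies in $Y$. The tangent space to $Y$ at $q$
thus contains their tangent lines, and so is all of $\TT_qX$. As $Y$
is smooth at $q$, we get $\dim Y = n-1$; that is, $Y = X$.
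\done

\section{Rational points on quartic hypersurfaces}\label{points}

It remains to find a set $A$ as in Corollary~\ref{dense} whose points
are all defined over one number field. For $q \in U$, we regard
$C_i(q)$ as an elliptic curve with origin $q$. It comes with a second
point $r_i(q)$, the residual intersection of the cubic with its
tangent line at $q$; this is rational over any extension of $K$ over
which $q$ and $L_i$ are defined. Because $q$ is free to move along the
cubic, the question of torsion is settled by the

\begin{lm}\label{torsion}
For every integer $N \ge 1$, the set
$$
U_N \; = \; \{ q \in U : N \cdot r_i(q) \ne 0 \mbox{ on } C_i(q)
\mbox{ for all } i \}
$$
is open and dense in $X$.
\end{lm}

\pf Since $X$ is irreducible, we may consider one $i$ at a time. The
curves $C_i(q)$ form a family of elliptic curves over $U$, of which
$r_i$ is a section, so the condition $N \cdot r_i(q) \ne 0$ is open.
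To see that it holds somewhere, fix one curve $C$ of the family. For
each of the infinitely many points $q \in C \cap U$ we have
$C_i(q) = C$ and $2q + r_i(q) \sim \CO_C(1)$, so that
$$
N \cdot r_i(q) = 0 \quad \Longleftrightarrow \quad
3N \cdot q \; \sim \; \CO_C(N) \, .
$$
Any two solutions $q \in C$ of the last relation differ by a
$3N$-torsion class, so there are only finitely many.
\done

To get from one value of $N$ to all of them, we use a standard fact
about reduction (\cite[IV.6.1, VII.2.1 and VII.2.2]{Silverman}):

\begin{thm}\label{reduction}
Let $p$ be an odd prime, $k$ a finite unramified extension of $\QQ_p$
with residue field $\FF$, and $E$ an elliptic curve over $k$ with good
reduction $\overline E$. Then the homomorphism
$E(k) \to \overline E(\FF)$ is injective on the torsion subgroup.
\end{thm}

\noindent{\bf Proof of Theorem~\ref{main}}. After a finite extension
of $K$, we may assume that $U$ and the lines $L_i$ (with their
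spanning vectors) are defined over $K$, and that there is a point
$q_0 \in U(K)$. Renumbering the coordinates and shrinking $U$ around
$q_0$, we may also assume that $U$ lies in the affine chart $x_0 = 1$,
and that $\partial F/\partial x_n$ vanishes nowhere on $U$. We
represent the points of $U$ by vectors with $x_0=1$, and write
$\pi : U \to \mathbb{A}^{n-1}$ for the projection to the coordinates
$x_1,\dots,x_{n-1}$.

\bigskip

\noindent\underline{Step 1: a neighborhood without torsion}. Choose a
prime $v$ of $K$, unramified over an odd rational prime, at which the
$n-1$ cubic forms $G_{L_i,q_0}$ have integral coefficients and reduce
to smooth cubics $\overline C_i$. All but finitely many primes will
do. Let $k = K_v$, with residue field $\FF$, and fix a $K$-embedding
$\overline K \subset \overline k$. Let $\Omega \subset U(k)$ be a
$v$-adic open neighborhood of $q_0$ so small that
$$
G_{L_i,q} \; \equiv \; G_{L_i,q_0} \pmod v
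$$
for all $q \in \Omega$ and all $i$. For $q \in \Omega$ the curve
$C_i(q)$ then has good reduction $\overline C_i$. By
Theorem~\ref{reduction}, its $k$-rational torsion is killed by
$$
N \; = \; \prod_i \# \overline C_i(\FF) \, ,
$$
which does not depend on $q$. So \emph{for every $q$ in the open set
$\Omega' = \Omega \cap U_N(k)$, all the points $r_i(q)$ have infinite
order}.

\bigskip

\noindent\underline{Step 2: one algebraic point}. By the implicit
function theorem, $\pi(\Omega)$ is open in $k^{n-1}$. Hence
$\pi(\Omega) \cap K^{n-1}$ contains a product of $n-1$ infinite sets,
and is Zariski dense in $\mathbb{A}^{n-1}$. On the other hand,
$U \setminus U_N$ has dimension at most $n-2$ by Lemma~\ref{torsion}.
We may thus choose $q_1 \in \Omega$ so that $y = \pi(q_1)$ lies in
$K^{n-1}$ and outside the Zariski closure of $\pi(U \setminus U_N)$.
Then $q_1 \in \Omega'$. The last coordinate of $q_1$ is a simple root
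of the polynomial $F(1,y,x_n) \in K[x_n]$, so it generates a field
$K' \subset k$ of degree at most $4$ over $K$. For this field, the set
$$
A \; = \; X(K') \cap \Omega'
$$
is nonempty.

\bigskip

\noindent\underline{Step 3: density}. Let $q \in A$, and let
$C = C_i(q)$ for any $i$. By Step~1, the multiples of $r_i(q)$ form an
infinite subgroup of $C(K')$. An infinite subgroup of the compact
group $C(k)$ cannot be discrete, and so has infinitely many elements
in every neighborhood of the origin $q$. Applying this to the
neighborhood $C(k) \cap \Omega'$, we find that $A \cap C$ is infinite.
By Corollary~\ref{dense}, the set $A \subset X(K')$ is Zariski dense
in $X$.
\done

\section{An example: the Fermat threefold}

The proof is now complete, and the last two sections are only
complements to it. We first look at the threefold
$$
x_0^4 + x_1^4 + x_2^4 + x_3^4 + x_4^4 \; = \; 0 \, ,
$$
which belongs to the case needing separate treatment in \cite{HT},
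because its lines sweep out cones. From our point of view a cone is
the easiest situation of all.

Let $\zeta^4 = -1$. The hyperplane $\Lambda$ given by
$x_1 = \zeta x_0$ cuts out the cone with vertex $w = [1,\zeta,0,0,0]$
over the Fermat quartic curve. Take for $L_1$, $L_2$ and $L_3$ any
three rulings that are not coplanar. If $q \notin \Lambda$ and
$h_q(w) \ne 0$, then $\TT_qX$ meets each $L_i$ in one point, different
from $w$. These three points span a plane in $\Lambda$, and so
together with $q$ they span $\TT_qX$, as Proposition~\ref{span}
requires.

\section{Other fields of definition}

Section~\ref{points} produced one field over which the rational points
are dense. If we are willing to quote Merel's theorem \cite{Merel}, we
can say that the field of definition of almost any point of bounded
degree will serve. That theorem states that the order of the torsion
subgroup of an elliptic curve over a number field is bounded in terms
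of the degree of the field alone. It yields an analogue of van Luijk's
result for surfaces \cite{vL}, the

\begin{cor}
Let $X$ be as in Theorem~\ref{main}, and suppose that the lines $L_i$
and the open set $U$ of Proposition~\ref{span} are defined over $K$.
For every $d$ there is a dense open subset $V \subset X$ with the
following property: if $[K':K] \le d$ and $V(K')$ is nonempty, then
$X(K')$ is Zariski dense in $X$.
\end{cor}

\pf Choose $N$ killing the rational torsion of every elliptic curve
over every such $K'$, and take $V = U_N$. If $q \in V(K')$, then
$r_i(q)$ has infinite order. Since $V$ omits only finitely many points
of $C_i(q)$, it contains infinitely many multiples of $r_i(q)$. Thus
Corollary~\ref{dense} applies to $A = V(K')$.
\done

\end{document}
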